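\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\un}{{\mathbb I}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\jg}{\langle g\rangle}
\newcommand{\Hb}{\overline{H}^{\,\tau}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cX}{{\cal X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\off}{Off}

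\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Relaxation Rates for Quantum Reset Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tri-partite Quantum Reset Models of Haack and Joye for all real values of the coupling constant $g$, with no genericity assumption. If the steady state is unique for one value of $g$, then it is unique for all but finitely many, and it is analytic on the whole real line and at infinity. The weakly coupled dynamics is then described by finitely many commuting generators, up to an error $O(g)$ that is uniform in time. For faithful reset states, an explicit polynomial decides whether this uniqueness holds and bounds the spectral gap from below. It follows that the relaxation time at weak coupling is of order $g^{-2\kappa}$, where $\kappa$ is an integer with $2\leq 2\kappa\leq n^2-n+2$ and $n$ is the dimension of the central system. We prove that all these values occur, for every $n$, and we characterise the case $\kappa=1$.
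\end{abstract}

\tableofcontents

\section{Introduction}

When dissipation acts only on the boundary of a quantum system, the bulk relaxes through its Hamiltonian coupling to the boundary. Whether it relaxes at all, and how long this takes, then depends on algebraic properties of that coupling. Quantum Reset Models (QRM) are Lindblad equations \cite{GKS,L} in which some subsystems are replaced by prescribed states at random times. They are widely used to model small thermal machines \cite{LPS}, and they are a natural setting for these two questions.

Haack and Joye \cite{HJ} considered a chain $A-C-B$ whose ends are reset and whose parts interact through a Hamiltonian $gH$. They assume that a certain Hamiltonian on $C$ has simple spectrum and distinct Bohr frequencies ({\bf Spec}), and that second order perturbation theory leaves a single steady state ({\bf Coup}). For small $g\neq0$ they prove that the steady state is unique and analytic in $g$. They also describe the dynamics on the time scale $g^{-2}$, with a remainder that contains a term $O(g^3t)$. Entropy production in this setting is studied in \cite{HJ2}, and related discrete time channels in \cite{AJ}.

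The closest later work is that of Carlen, Huse and Lebowitz \cite{CHL2}. They treat general ergodic boundary dissipators, in the case where the whole Hamiltonian is of order $g$. Their only assumption on the coupling is that an averaged second order generator is ergodic. They obtain uniqueness, a convergent expansion of the steady state, and a mixing time of order $g^{-2}$ in our units. Both \cite{HJ} and \cite{CHL2} thus concern small $g$, and models in which second order settles the long time behaviour. At fixed $g$, uniqueness can be decided by Frigerio's commutant criterion \cite{F}, which is applied to boundary driven systems in \cite{CHL1}. That criterion gives no rate.

In this paper we remove the genericity assumptions and the smallness of $g$, and we determine how slow the relaxation can be. Let $\Gamma(g)$ be the spectral gap and $n$ the dimension of $C$. Suppose the reset states are faithful, as thermal states are. Our main result is the following alternative. Either the steady state is non-unique for every real $g$, or
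\begin{equation}\label{intro}
\Gamma(g)=g^{2\kappa}(a+o(1))\ \mbox{ as } g\to0,\qquad a>0,\qquad 2\kappa\in\{2,4,\dots,n^2-n+2\}.
\end{equation}
In the second case the mixing time is of order $1/\Gamma(g)$, uniformly in $g\in\R$. Every exponent in (\ref{intro}) occurs, for every $n\geq2$.

More precisely, Section \ref{sec:gen} deals with arbitrary reset states. We construct an approximation of the dynamics that is valid for all times (Theorem \ref{thm:dyn}). We then show that uniqueness at a single value of $g$ implies analyticity of the steady state along the whole real line (Theorem \ref{thm:state}). Section \ref{sec:faith} deals with faithful reset states. We bound $\Gamma$ from below on $\R$ in terms of an explicit polynomial, and deduce that the zeros of $\Gamma$ on $\R\cup\{\infty\}$ have total order at most $n^2-n+2$ (Theorem \ref{thm:main}). We also give a necessary and sufficient condition for $\kappa=1$ (Theorem \ref{thm:exp}). Section \ref{sec:opt} shows that the bound is optimal (Theorem \ref{thm:opt}), by means of a family of symmetric matrices constructed in the Appendix. Section \ref{sec:pure} shows that without faithfulness, $\kappa$ admits no bound in terms of $n$ alone.

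\section{Mathematical framework}

\subsection{Tri-partite Hilbert spaces}

Let $\cH=\cH_A\otimes\cH_C\otimes\cH_B$, with factors of finite dimensions $n_A$, $n\geq2$ and $n_B$, and let $N=\dim\cH$. Operators on a factor are identified with operators on $\cH$. The data are those of \cite{HJ}: rates $\gamma_A,\gamma_B>0$, reset states $\tau_A,\tau_B$, Hamiltonians $H_A,H_C,H_B$ on the factors with $[H_A,\tau_A]=[H_B,\tau_B]=0$, and a coupling $H=H^*\in\cB(\cH)$. With $H_0=H_A+H_C+H_B$, the generator is
\begin{align}\label{qrm}
\cL_g(\rho)&=-i[H_0+gH,\rho]+\cD(\rho),\qquad g\in\R,\\
\cD(\rho)&=\gamma_A(\tau_A\otimes\tr_A\rho-\rho)+\gamma_B(\tr_B\rho\otimes\tau_B-\rho).\nonumber
\end{align}
If $\tau_\#=\sum_jt^\#_j|\varphi_j^\#\ket\bra\varphi_j^\#|$ for $\#\in\{A,B\}$, then $\cD(\rho)=\sum_J\big(J\rho J^*-\frac12\{J^*J,\rho\}\big)$, where $J$ runs over the jump operators
\begin{equation}\label{jumps}
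J^\#_{jk}=(\gamma_\#t_j^\#)^{1/2}\,|\varphi_j^\#\ket\bra\varphi_k^\#|.
\end{equation}

We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms. Maps on $\cB(\cH)$ carry the norm induced by the trace norm, and $^\dagger$ denotes their Hilbert--Schmidt adjoint. The notation $a\lesssim b$ means $a\leq cb$, where $c$ may depend on the model but not on time or on the coupling constant. We write $a\asymp b$ if $a\lesssim b\lesssim a$, and we set $\jg=(1+g^2)^{1/2}$ and $\Rb=\R\cup\{\infty\}$.

Let $\cE(X)=\tr_{AB}\big((\tau_A\otimes\un_C\otimes\tau_B)X\big)$. This is a projector from $\cB(\cH)$ onto $\cB(\cH_C)$. Define
\begin{equation}
\Hb=\cE(H),\qquad W=H-\Hb,\qquad K_g=H_C+g\Hb .
\end{equation}
We have $\cD^\dagger=-\gamma_A(\un-\cE_A)-\gamma_B(\un-\cE_B)$, where the projectors $\cE_\#=\tr_\#(\tau_\#\,\cdot\,)$ commute with each other and with $[H_0,\cdot\,]$, and $\cE=\cE_A\cE_B$. Hence $\cL_0^\dagger$ commutes with $\cE$ and is invertible on $\Ker\cE$. Moreover,
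\begin{equation}\label{onC}
\cL_g^\dagger(x)=i[K_g,x]+ig[W,x]\quad\mbox{and}\quad\cE([W,x])=0,\qquad\mbox{for } x\in\cB(\cH_C).
\end{equation}

\subsection{The relaxation rate}

We use the following standard facts about a Lindblad operator in finite dimension, with Hamiltonian $H'$ and jump operators $J$; see \cite{BN,SW}. It generates completely positive trace preserving (CPTP) maps, which have norm one. Its kernel is non-trivial and is spanned by states, called steady states. The range of a steady state is invariant under all $J$ and under $iH'+\frac12\sum_J J^*J$. Finally, if the steady state is unique, then every state converges to it.

Let $\cB_0(\cH)$ be the space of traceless operators, which $\cL_g$ leaves invariant. The relaxation rate, or spectral gap, is
\begin{equation}
\Gamma(g)=-\max\big\{\Re\lambda\ \big|\ \lambda\in\sigma(\cL_g|_{\cB_0(\cH)})\big\}\geq0 .
\end{equation}
By the facts just recalled,
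\begin{equation}\label{equiv}
\Gamma(g)>0\ \Leftrightarrow\ \cL_g\mbox{ has a unique steady state}\ \Leftrightarrow\ \det\big(\cL_g|_{\cB_0(\cH)}\big)\neq0.
\end{equation}
The function $\Gamma$ is continuous. It is bounded, because the trace of $\cL_g$ does not depend on $g$. By (\ref{onC}), $\Ker\cL_0^\dagger$ contains the commutant of $H_C$ in $\cB(\cH_C)$, so $\Gamma(0)=0$.

\section{The interacting tripartite QRM}\label{sec:gen}

In this section the reset states are arbitrary.

\subsection{Analytic perturbation theory to all orders}

The next lemma iterates Kato's reduction process \cite[Ch.~II]{K}. The idea that uniform boundedness allows the iteration to continue goes back to Coderch, Willsky, Sastry and Casta\~non \cite{CWSC}. Here we also keep track of oscillating modes, and we use both signs of the parameter. A matrix is called {\it stable} if its spectrum lies in $\{\Re z<0\}$.

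\begin{lem}\label{lem:nf}
Let $L(h)$ be a family of operators on a finite dimensional space $\cV$, analytic at $h=0$. Assume $e^{tL(h)}$ is bounded uniformly in $t\geq0$ and in small real $h$. Then there are a decomposition $\cV=\bigoplus_j\cV_j$ and an analytic family $U(h)$, with $U(0)=\un$, such that
\begin{equation}\label{nf}
U(h)^{-1}L(h)U(h)=\bigoplus_j\big(i\omega_j(h)+h^{2k_j}B_j(h)\big),\qquad k_j\in\{0,1,\dots,\infty\}.
\end{equation}
If $k_j<\infty$, then $\omega_j$ is a real polynomial of degree less than $2k_j$, $B_j$ is analytic, and $B_j(0)$ is stable. If $k_j=\infty$, then $\omega_j$ is analytic with real Taylor coefficients, and the second term is absent.
\end{lem}

\begin{proof}
We argue by induction on $\dim\cV$. If all Taylor coefficients of $L$ belong to $i\R\un$, there is one block, with $k_j=\infty$. Otherwise $L(h)=i\omega(h)+h^pB(h)$ for some $p\geq0$, where $\omega$ is a real polynomial of degree less than $p$ and $B(0)\notin i\R\un$.

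The operators $e^{th^pB(h)}$ are uniformly bounded for $t\geq 0$. Letting $h\downarrow0$ with $s=th^p$ fixed shows that $e^{sB(0)}$ is bounded for $s\geq0$. If $p$ is odd, letting $h\uparrow0$ shows that it is also bounded for $s\leq0$. So if $B(0)$ is stable, then $p$ is even and we are done.

If $B(0)$ is not stable, it has an eigenvalue on the imaginary axis. This eigenvalue is semisimple by boundedness, and it is not the only one because $B(0)\notin i\R\un$. Its total projector is analytic in $h$. The associated transformation function \cite[II.4.2]{K} equals $\un$ at $h=0$ and splits $B(h)$, hence $L(h)$, into two smaller analytic blocks. The induction hypothesis applies to both.
\end{proof}

For $k_j<\infty$, let $a_j=-\max\Re\,\sigma(B_j(0))>0$. Cauchy's formula on a fixed contour gives
\begin{equation}\label{decay}
\|e^{sB_j(h)}\|\lesssim e^{-3a_js/4}\qquad\mbox{for } s\geq0\mbox{ and small } h.
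\end{equation}

\subsection{Dynamics}

\begin{thm}\label{thm:dyn}
Let $L(h)$ be analytic at $0$ and a Lindblad operator for small real $h$; for instance, $L(h)=\cL_h$. There are a convergent series $\cG(h)=\sum_{k\geq0}h^k\cG_k$ and projectors $\cP_{-1}=\un,\cP_0,\cP_1,\dots$, such that all the $\cG_k$ and $\cP_l$ commute and the following holds.
\begin{itemize}
\item[(a)] For small real $h$, $\ \sup_{t\geq0}\|e^{tL(h)}-e^{t\cG(h)}\|\lesssim|h|$.
\item[(b)] $\cG_0=L(0)$ and $\cG_k=\cG_k\cP_{k-1}$. The range of $\cP_k$ is the spectral subspace of $\cG_k|_{\ran\cP_{k-1}}$ for the eigenvalues on the imaginary axis. For odd $k$, $\cP_k=\cP_{k-1}$.
\item[(c)] The map $e^{s\cG_k}\cP_{k-1}$ is CPTP for $s\geq0$, and $e^{s\cG_k}\cP_k$ is CPTP for all $s\in\R$.
\end{itemize}
\end{thm}

\begin{rem}
i) Thus $\cG_k$ governs the time scale $|h|^{-k}$, and odd time scales carry only reversible motion. No assumption is made on degeneracies or on the number of steady states.\\
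ii) An iterated hierarchy of effective Lindblad operators is proposed in \cite{ZMC}, and finite time error bounds for the first levels are given in \cite{CHL2,GSTV}. Estimates that are uniform in time were obtained in other settings in \cite{BFNPY,M}, and in \cite{Li} when the unperturbed steady state is unique.
\end{rem}

\begin{proof}
Apply Lemma \ref{lem:nf} and set $\cG(h)=\bigoplus_j\big(i\omega_j(h)+h^{2k_j}B_j(0)\big)$. Let $\cP_k$ project onto the sum of the $\cV_j$ with $2k_j>k$, along the other blocks. On $\cV_j$, the operator $\cG_k$ is an imaginary scalar if $k<2k_j$, equals $B_j(0)$ if $k=2k_j$, and vanishes if $k>2k_j$. This gives the commutation relations and (b).

By (\ref{decay}) and Duhamel's formula, $\|e^{sB_j(h)}-e^{sB_j(0)}\|\lesssim|h|\,s\,e^{-3a_js/4}\lesssim|h|$. Since $U(h)=\un+O(h)$, (a) follows.

We prove (c) by induction on $k$. The first claim holds for $k=0$. Suppose it holds for some $k$. By recurrence of linear flows on a torus, there are $s_l\to\infty$ with $e^{s_l\cG_k}\cP_{k-1}\to\cP_k$. Then $e^{s\cG_k}\cP_k=\lim_le^{(s+s_l)\cG_k}\cP_{k-1}$ is CPTP for every real $s$, which is the second claim for $k$. Now suppose the second claim holds for all indices less than $k$. Take $s\geq0$ and $t=sh^{-k}$. By (a),
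\[
e^{s\cG_k}\cP_{k-1}=\lim_{h\downarrow0}\ e^{tL(h)}\prod_{l=0}^{k-1}e^{-th^l\cG_l}\cP_l ,
\]
which is a limit of CPTP maps.
\end{proof}

\subsection{The asymptotic state}

We replace the hypotheses {\bf Spec} and {\bf Coup} of \cite{HJ} by the following one, which is clearly necessary for the conclusions.

\medskip\noindent
{\bf Uniq}:\\
There is at least one $g\in\R$ for which $\cL_g$ has a unique steady state.

\begin{thm}\label{thm:state}
Assume {\bf Uniq}.
\begin{itemize}
\item[(a)] The steady state $\rho_0(g)$ is unique for all but finitely many $g\in\R$. It is a rational function of $g$ with no pole on $\Rb$.
\item[(b)] For each $g_*\in\Rb$ there are an integer $\kappa(g_*)\geq0$ and a constant $a>0$ such that
\[
\Gamma(g)=h^{2\kappa(g_*)}(a+o(1))\quad\mbox{as } g\to g_*.
\]
Here $h=g-g_*$ if $g_*\in\R$, and $h=1/g$ if $g_*=\infty$. Moreover, $\kappa(0)\geq1$ and $\sum_{g_*\in\R}\kappa(g_*)\leq N(N-1)/2$.
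\item[(c)] For all $g\in\R$ and all $t\geq0$,
\begin{equation}\label{mix}
e^{-t\Gamma(g)}\leq\big\|e^{t\cL_g}-\rho_0(g)\tr(\cdot)\big\|\lesssim e^{-t\Gamma(g)/2}.
\end{equation}
\item[(d)] The series $\cG(g)$ constructed for $\cL_g$ in Theorem \ref{thm:dyn} is a polynomial of degree $2\kappa(0)$, and $\cP_{2\kappa(0)}=\rho_0(0)\tr(\cdot)$.
\end{itemize}
\end{thm}

\begin{rem}
i) In particular, $\rho_0(g)$ has a convergent expansion at $g=0$, whatever the order at which the degeneracy is lifted.\\
ii) By (\ref{mix}), the time needed to reach the steady state within a fixed small error is of order $1/\Gamma(g)$, uniformly in $g$.
\end{rem}

\begin{proof}
The determinant in (\ref{equiv}) is a polynomial in $g$, and it is non-zero by {\bf Uniq}. Away from its zeros,
\[
\rho_0(g)=\un/N-\big(\cL_g|_{\cB_0(\cH)}\big)^{-1}\cL_g(\un/N).
\]
This function is rational. It is bounded for real $g$ because its values are states. This proves (a).

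Fix $g_*\in\Rb$. Let $L(h)=\cL_{g_*+h}$ if $g_*\in\R$, and let $L(h)=h^2\cL_0-ih[H,\cdot\,]=h^2\cL_{1/h}$ if $g_*=\infty$. In both cases $L(h)$ is a Lindblad operator for real $h$, so Lemma \ref{lem:nf} applies. For small $h\neq0$, the only eigenvalue of $L(h)$ on the imaginary axis is a simple zero. Hence exactly one block has $k_j=\infty$. It is one dimensional and has $\omega_j\equiv0$.

Let $k$ be the largest finite $k_j$, and let $a=\min\{a_j\,|\,k_j=k\}$. By (\ref{nf}), the gap of $L(h)$ is $h^{2k}(a+o(1))$. This gives the asymptotics in (b), with $\kappa(g_*)=k$ if $g_*\in\R$ and $\kappa(\infty)=k-1$. We have $\kappa(\infty)\geq0$ because $\Gamma$ is bounded, and $\kappa(0)\geq1$ because $\Gamma(0)=0$. Statement (d) follows from the definitions of $\cG$ and $\cP_k$.

For small $h$, each of the numbers $\frac34a_jh^{2k_j}$ is at least half the gap of $L(h)$. So (\ref{decay}) gives the upper bound in (\ref{mix}) near $g_*$. If $g_*$ is finite, the bound extends to $g_*$ by continuity. Since $\Rb$ is compact, the constant can be taken uniform. The lower bound follows by applying the map to a traceless eigenvector.

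It remains to bound the sum in (b). Let $g_*\in\R$ with $k=\kappa(g_*)\geq1$, and put $\cP=\cP_{2k-1}$, which has rank at least two. Choose real $s_l$ such that $\cG'=\sum_{l<2k}s_l\cG_l\cP$ is non-zero on every block of $\ran\cP$ with $\omega_j\not\equiv0$. By Theorem \ref{thm:dyn}(c), $e^{s\cG'}\cP$ is CPTP for all real $s$. The range of the unital completely positive projector $\cP^\dagger$ is a $C^*$-algebra for the product $\cP^\dagger(XY)$, with the same matrix order \cite{CE}. The maps $(e^{s\cG'}\cP)^\dagger$ act on it as a group of unital completely positive maps, hence as $*$-automorphisms. In finite dimension the generator of such a group is an inner derivation, so its kernel has dimension at least two. Thus some block has $k_j=k$ and $\omega_j\equiv0$. It follows that the determinant in (\ref{equiv}) vanishes at $g_*$ to order at least $2k$. Its degree is at most $\rank[H,\cdot\,]\leq N^2-N$.
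\end{proof}

Observables that are almost conserved now give upper bounds on the gap.

\begin{cor}\label{cor:test}
Under {\bf Uniq}, $\ \Gamma(g)\dist(X,\C\un)\lesssim\|\cL_g^\dagger(X)\|$, uniformly in $X\in\cB(\cH)$ and $g\in\R$.
\end{cor}

\begin{proof}
Suppose $\Gamma(g)>0$ and let $\Pi=\rho_0(g)\tr(\cdot)$. Then $\Pi^\dagger(X)\in\C\un$ and
\[
X-\Pi^\dagger(X)=-\int_0^\infty(e^{t\cL_g}-\Pi)^\dagger\cL_g^\dagger(X)\,dt .
\]
The claim follows from (\ref{mix}).
\end{proof}

\section{Faithful reset states}\label{sec:faith}

Throughout this section we make the following assumption, which holds for Gibbs states at positive temperature.

\medskip\noindent
{\bf Faith}:\\
The reset states satisfy $\tau_A>0$ and $\tau_B>0$.

\subsection{A polynomial lower bound on the gap}

Equip $\cB_0(\cH_C)$ with the Hilbert--Schmidt scalar product. Define self-adjoint operators $\cS_g$ and $\cQ\geq0$ on this space by
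\[
\cS_g(y)=[K_g,y],\qquad\bra y|\cQ y\ket=\|[W,y]\|_2^2 .
\]
Let $e_1,\dots,e_n$ be the eigenvalues of $K_g$. The non-zero eigenvalues of $\cS_g$ are the non-zero differences $e_j-e_k$. Hence $r=\max_{g\in\R}\rank\cS_g$ is even, and $r\leq n^2-n$. We set
\begin{equation}
\Delta(g)=(-1)^{r/2}\times\mbox{the coefficient of $z^{n^2-1-r}$ in }\det(\cS_g+z\cQ).
\end{equation}
This is a polynomial in $g$ of degree at most $r$. Let $\cQ_g$ be the compression of $\cQ$ to $\Ker\cS_g$. Expanding the determinant in an eigenbasis of $\cS_g$ gives, for real $g$,
\begin{equation}\label{Delta}
\Delta(g)=\det\cQ_g\prod_{j<k,\ e_j\neq e_k}(e_j-e_k)^2\quad\mbox{if }\rank\cS_g=r,
\end{equation}
and $\Delta(g)=0$ at the finitely many $g$ with $\rank\cS_g<r$.

\begin{thm}\label{thm:main}
Assume {\bf Faith}.
\begin{itemize}
\item[(a)] For $g\neq0$, the steady state of $\cL_g$ is unique if and only if every $x\in\cB(\cH_C)$ that commutes with $K_g$ and $W$ is scalar. Assumption {\bf Uniq} holds if and only if $\Delta\not\equiv0$.
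\item[(b)] For all $g\in\R$,
\begin{equation}\label{lower}
\Gamma(g)\gtrsim\frac{g^2\,\Delta(g)}{(1+g^2)^{1+r/2}} .
\end{equation}
\item[(c)] If {\bf Uniq} holds, then
\begin{equation}\label{sumrule}
\sum_{g_*\in\Rb}2\kappa(g_*)\leq r+2\leq n^2-n+2 .
\end{equation}
In particular, $2\kappa(0)\leq n^2-n+2$, and uniqueness fails for at most $n(n-1)/2$ non-zero real values of $g$.
\end{itemize}
\end{thm}

\begin{rem}
i) The bound $n^2-n+2$ does not depend on $n_A$, $n_B$, the rates or the reset states.\\
ii) The first sentence of (a) is the form that Frigerio's criterion \cite{F} takes here; compare \cite{CHL1}. Statement (b) is a quantitative version of it.
\end{rem}

The proof has three steps. The first provides a steady state that is bounded below uniformly in the Hamiltonian. Let $\vartheta\geq1$ be the largest of the ratios $t_j^\#/t_k^\#$, $\#\in\{A,B\}$.

\begin{lem}\label{lem:faith}
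For every $g\in\R$, $\cL_g$ has a steady state $\rho$ with $\rho\geq N^{-1}\vartheta^{1-N}\un$.
\end{lem}

\begin{proof}
Let $\epsilon>0$, and let $\sum_ap_a|\psi_a\ket\bra\psi_a|$, with $p_1\geq\dots\geq p_N$, be the spectral decomposition of a steady state of the Lindblad operator $\rho\mapsto\cL_g(\rho)+\epsilon(\tr(\rho)\un-N\rho)$. Set $r_{ab}=\epsilon+\sum_J|\bra\psi_b|J\psi_a\ket|^2$. Since $(J_{jk}^\#)^*=(t^\#_j/t^\#_k)^{1/2}J^\#_{kj}$, we have $r_{ba}\leq\vartheta\, r_{ab}$.

The Hamiltonian does not contribute to the diagonal entries of the steady state equation in the basis $\{\psi_a\}$. These entries read $\sum_ap_ar_{ab}=p_b\sum_ar_{ba}$. Summing over $b>k$, for $1\leq k<N$, gives
\[
p_k\sum_{a\leq k<b}r_{ab}\leq\sum_{a\leq k<b}p_ar_{ab}=\sum_{a\leq k<b}p_br_{ba}\leq\vartheta\,p_{k+1}\sum_{a\leq k<b}r_{ab}.
\]
Hence $p_k\leq\vartheta p_{k+1}$. Since $p_1\geq1/N$, we get $p_N\geq N^{-1}\vartheta^{1-N}$. Any limit point as $\epsilon\to0$ is a steady state with the required property.
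\end{proof}

The second step reduces the problem to $\cH_C$. It is in the spirit of the Hautus test of control theory \cite{H}. For $g\neq0$ define
\begin{equation}\label{mu}
\mu(g)=\min\Big\{\|[W,y]\|_2^2+\frac{\jg^2}{g^4}\|[K_g,y]\|_2^2\ \Big|\ y\in\cB_0(\cH_C),\ \|y\|_2=1\Big\}.
\end{equation}
Taking $y\in\Ker\cS_g$ shows that $\mu$ is bounded.

\begin{prop}\label{prop:mu}
For all $g\neq0$, $\ \Gamma(g)\gtrsim g^2\jg^{-2}\mu(g)$. For all $g\in\R$,
\begin{equation}\label{kernel}
\Ker\cL_g^\dagger=\{x\in\cB(\cH_C)\ |\ [K_g,x]=0,\ g[W,x]=0\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\rho$ be the state of Lemma \ref{lem:faith}. Suppose $\cL_g^\dagger(X)=\lambda X$ with $\|X\|=1$, and write $X=x+Y$ with $x=\cE(X)$. We pair $\rho$ with Lindblad's identity \cite{L},
\[
\cL_g^\dagger(X^*X)-\cL_g^\dagger(X^*)X-X^*\cL_g^\dagger(X)=\sum_J[X,J]^*[X,J].
\]
This gives $\sum_J\tr(\rho[X,J]^*[X,J])=2|\Re\lambda|\tr(\rho X^*X)$. By Lemma \ref{lem:faith}, $\sum_J\|[X,J]\|_2^2\lesssim|\Re\lambda|$. Under {\bf Faith}, the commutant of the operators (\ref{jumps}) is $\cB(\cH_C)=\ran\cE$. Therefore
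\begin{equation}\label{Ysmall}
\|Y\|\lesssim|\Re\lambda|^{1/2}.
\end{equation}
By (\ref{onC}), the components of the eigenvalue equation in $\ran\cE$ and $\Ker\cE$ are
\begin{align}
i[K_g,x]-\lambda x&=-ig\,\cE([H,Y]),\label{comp1}\\
ig[W,x]&=\lambda Y-(\un-\cE)\cL_g^\dagger(Y).\label{comp2}
\end{align}
For $\lambda=0$, these relations and (\ref{onC}) give (\ref{kernel}).

Now let $g\neq0$ and write $\Gamma=\Gamma(g)$. The space $\{X\,|\,\tr(\rho X)=0\}$ is invariant under $\cL_g^\dagger$ and is dual to $\cB_0(\cH)$. So we can choose $X$ in it with $\lambda=-\Gamma+i\omega$, $\omega\in\R$. Put $\delta=\jg\sqrt\Gamma/|g|$. We must show that $\mu(g)\lesssim\delta^2$. As $\mu$ is bounded, we may assume that $\delta$ is smaller than a fixed small constant.

For $z\in\C$ we have $|z|=|\tr(\rho(X-z))|\leq\|X-z\|$, so $\dist(X,\C\un)\geq1/2$. Since $\|Y\|\lesssim\sqrt\Gamma\leq\delta$, we get $\dist(x,\C\un)\geq1/4$, and thus $1/4\leq\|x\|\leq1$. We replace $x$ by $x/\|x\|$. Both $|\lambda|$ and $\|\cL_g^\dagger\|$ are $O(\jg)$, so (\ref{Ysmall})--(\ref{comp2}) yield
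\begin{equation}\label{approx}
\|[W,x]\|\lesssim\delta,\qquad\xi:=\|[K_g,x]-\omega x\|\lesssim|g|\sqrt\Gamma+\Gamma\lesssim\frac{g^2}{\jg}\,\delta .
\end{equation}

It remains to remove the frequency $\omega$. Suppose first that $x^*x\geq1/4$. Then $\|x^{-1}\|\leq2$, and $\tr(x^{-1}[K_g,x])=0$ implies $|\omega|\leq2\xi$. In this case we set $x'=x$. Otherwise $x^*x$ has the eigenvalue $1$ and an eigenvalue below $1/4$, and we set $x'=x^*x$. Then $\|[K_g,x']\|\leq2\xi$, because the frequencies of $x$ and $x^*$ cancel. In both cases
\[
\dist(x',\C\un)\geq1/4,\qquad\|[W,x']\|\lesssim\delta,\qquad\|[K_g,x']\|\leq3\xi .
\]
Inserting the normalised traceless part of $x'$ in (\ref{mu}) and using (\ref{approx}) gives $\mu(g)\lesssim\delta^2$.
\end{proof}

The third step compares $\mu$ with $\Delta$. Let $q(g)$ be the smallest eigenvalue of $\cQ_g$. Let $s(g)$ be the smallest positive eigenvalue of $\cS_g/\jg$, with $s(g)=1$ if $\cS_g=0$. Both functions are bounded.

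\begin{lem}\label{lem:alg}
For $g\neq0$, $\ \mu(g)\gtrsim s(g)^2q(g)\gtrsim\jg^{-r}\Delta(g)$.
\end{lem}

\begin{proof}
Let $y=y'+y''$ be a minimiser in (\ref{mu}), with $y'\in\Ker\cS_g$ and $y''\perp\Ker\cS_g$. Since $\jg^2g^{-4}\geq\jg^{-2}$, we have $s\|y''\|_2\leq\sqrt\mu$. Also $\sqrt q\,\|y'\|_2\leq\|[W,y']\|_2\lesssim\sqrt\mu+\|y''\|_2$. Hence $s\sqrt q\leq s\sqrt q\,(\|y'\|_2+\|y''\|_2)\lesssim\sqrt\mu$.

For the second inequality, divide (\ref{Delta}) by $\jg^r$. The right side becomes a product of bounded factors. One of them is $q$, and if $r>0$ another is $s^2$. If $r=0$, then $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim in (a) follows from (\ref{kernel}). Statement (b) follows from Proposition \ref{prop:mu} and Lemma \ref{lem:alg}, and it shows that $\Delta\not\equiv0$ implies {\bf Uniq}. Conversely, assume {\bf Uniq}. By Theorem \ref{thm:state}(a), there is a $g\neq0$ with a unique steady state and $\rank\cS_g=r$. There $\cQ_g>0$ by (\ref{kernel}), so $\Delta(g)>0$.

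For (c), the right side of (\ref{lower}) is a non-zero rational function. Its zeros on $\R$ have total order at most $2+\deg\Delta$, and it vanishes at infinity to order $r-\deg\Delta$. At each point of $\Rb$, the order of vanishing of $\Gamma$ is at most that of this function.
\end{proof}

\subsection{The weak coupling exponent}

We now determine exactly when the relaxation time is of order $g^{-2}$. We also compute $\kappa(0)$ in the two settings of \cite{HJ}, without assuming {\bf Coup}.

\begin{thm}\label{thm:exp}
Assume {\bf Faith} and {\bf Uniq}.
\begin{itemize}
\item[(a)] We have $\kappa(0)=1$ if and only if $y_0$ is scalar for every solution $y_0,y_1,y_2\in\cB(\cH_C)$ of
\begin{equation}\label{system}
[W,y_0]=[H_C,y_0]=0,\qquad[H_C,y_1]+[\Hb,y_0]=0,\qquad[H_C,y_2]+[\Hb,y_1]=0 .
\end{equation}
\item[(b)] If $H_C=0$, then $\Gamma(g)\asymp g^2/(1+g^2)$ on $\R$. In particular, the steady state is unique for every $g\neq0$.
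\item[(c)] If $H_C$ has simple spectrum, then for small $g$,
\[
\Gamma(g)\asymp g^2\min_P\|[W,P]\|^2,
\]
where $P$ runs over the spectral projectors of $K_g$, of any rank between $1$ and $n-1$.
\end{itemize}
\end{thm}

\begin{rem}
In case (c), let $P_1,\dots,P_n$ be the eigenprojectors of $H_C$. Then $\kappa(0)=1$ if and only if the graph on $\{1,\dots,n\}$ with an edge $\{j,k\}$ whenever $P_jWP_k\neq0$ is connected.
\end{rem}

The upper bound in (c) rests on the next lemma, which is also used in Section \ref{sec:opt}.

\begin{lem}\label{lem:slow}
Assume {\bf Faith} and {\bf Uniq}. Let $g_*\in\R$. For $g$ near $g_*$, let $P(g)$ be the spectral projector of $K_g$ that continues a spectral projector $P(g_*)\notin\{0,\un\}$ of $K_{g_*}$. Then $\Gamma(g)\lesssim g^2\|[W,P(g)]\|^2$ near $g_*$.
\end{lem}

\begin{proof}
Since $\Gamma$ is bounded, we may assume $g_*[W,P(g_*)]=0$. Write $P=P(g)$ and
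\[
\off_g(X)=PX(\un-P)+(\un-P)XP,\qquad W'=\off_g(W),
\]
so that $\|W'\|=\|[W,P]\|$. Define $\cM_g$ by $\cL_g^\dagger=\cM_g+ig[W',\cdot\,]$. The Hamiltonian $H_0+gH-gW'$ of $\cM_g$ commutes with $P$, and so do the jump operators. Hence $\cM_g(P)=0$, and $\cM_g$ commutes with $\off_g$.

At $g_*$ we have $\cM_{g_*}=\cL_{g_*}^\dagger$. By (\ref{kernel}), every element of its kernel commutes with $K_{g_*}$, and therefore with $P(g_*)$. So $\cM_{g_*}$ is invertible on $\ran\off_{g_*}$. By continuity, $\cM_g$ has a uniformly bounded inverse on $\ran\off_g$ for $g$ near $g_*$.

Let $Y\in\ran\off_g$ solve $\cM_g(Y)=-ig[W',P]$. Then $\|Y\|\lesssim|g|\,\|W'\|$, which tends to zero as $g\to g_*$, and
\[
\cL_g^\dagger(P+Y)=ig[W',Y]=O(g^2\|W'\|^2).
\]
Since $\dist(P,\C\un)=1/2$, Corollary \ref{cor:test} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
(a) Suppose (\ref{system}) has a solution with $y_0$ non-scalar, and put $y=y_0+gy_1+g^2y_2$. Then $[K_g,y]=O(g^3)$ and $[W,y]=O(g)$. Let $Y\in\Ker\cE$ solve $\cL_0^\dagger(Y)=-ig[W,y]$, so that $Y=O(g^2)$. By (\ref{onC}),
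\[
\cL_g^\dagger(y+Y)=i[K_g,y]+ig[H,Y]=O(g^3).
\]
Corollary \ref{cor:test} gives $\kappa(0)\geq2$.

Conversely, suppose $\kappa(0)\geq2$. Then $\mu(g)\to0$ as $g\to0$, by Proposition \ref{prop:mu}. Let $y_0$ be a limit point of minimisers $y(g)$ in (\ref{mu}). It is traceless and non-zero, and $[W,y_0]=0$. By Rellich's theorem \cite[II.6]{K}, $\cS_g$ has an analytic orthonormal eigenbasis $u_j(g)$, with analytic eigenvalues $\sigma_j(g)$. Since $\cS_g\,y(g)=o(g^2)$, we have $\bra u_j(0)|y_0\ket=0$ unless $\sigma_j(g)=O(g^3)$. Thus $u(g)=\sum_j\bra u_j(0)|y_0\ket u_j(g)$ satisfies $u(0)=y_0$ and $[K_g,u(g)]=O(g^3)$. Its first three Taylor coefficients solve (\ref{system}).

(b) Here $K_g=g\Hb$, so $\mu(g)\geq\min_y\big(\|[W,y]\|_2^2+\|[\Hb,y]\|_2^2\big)$. This constant is positive by Theorem \ref{thm:main}(a), and Proposition \ref{prop:mu} gives the lower bound. The upper bound holds because $\Gamma$ is bounded and $\kappa(0)\geq1$.

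(c) The upper bound is Lemma \ref{lem:slow} with $g_*=0$. For small $g$ we have $s(g)\gtrsim1$, so $\Gamma(g)\gtrsim g^2q(g)$ by Proposition \ref{prop:mu} and Lemma \ref{lem:alg}. The elements of $\Ker\cS_g$ are the traceless sums $y=\sum_jy_jP_j(g)$ over the eigenprojectors of $K_g$, and
\begin{equation}\label{graph}
\bra y|\cQ y\ket=\sum_{j,k}|y_j-y_k|^2\,\|P_j(g)WP_k(g)\|_2^2 .
\end{equation}
The minimum $q(g)$ is attained at a unit vector with real entries $y_j$ of sum zero. Among these numbers, arranged in increasing order, two consecutive ones differ by at least a positive constant depending only on $n$. Let $P$ be the sum of the $P_j(g)$ on one side of this gap. Then (\ref{graph}) gives $q(g)\gtrsim\|[W,P]\|_2^2$.
\end{proof}

\section{Optimal examples on $\cH_A\otimes\C^n\otimes\cH_B$}\label{sec:opt}

Let $\nu=n(n-1)/2$. We show that the zeros of the gap allowed by (\ref{sumrule}) can be placed anywhere on the real line.

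\begin{thm}\label{thm:opt}
Let $n\geq2$ and $n_An_B\geq2$. Fix the rates, faithful reset states, and $H_A$, $H_B$. For every real monic polynomial $D$ of degree $\nu$, there are a Hamiltonian $H_C$ with simple spectrum and a coupling $H$ such that
\begin{equation}\label{twosided}
\Gamma(g)\asymp\frac{g^2D(g)^2}{(1+g^2)^{\nu+1}}\qquad\mbox{for all } g\in\R.
\end{equation}
\end{thm}

\begin{rem}
i) The choice $D(g)=g^j(g-1)^{\nu-j}$, $0\leq j\leq\nu$, gives $\kappa(0)=j+1$. So every exponent in (\ref{intro}) occurs, including $n^2-n+2$.\\
ii) If $D$ has $\nu$ distinct non-zero real roots, uniqueness fails at exactly $\nu$ non-zero couplings. So both consequences stated in Theorem \ref{thm:main}(c) are sharp.
\end{rem}

\subsection{An almost dark eigenvector}

We will couple the reset systems to $C$ through a single vector $v$. Relaxation is then slow if an eigenvector of $K_g$ is almost orthogonal to $v$.

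Let $f(x;\theta)$ be real analytic near $(x_0,\theta_*)$, where $x\in\R$ and $\theta$ is a finite dimensional parameter. We call $f$ {\it $M$-regular} at $(x_0,\theta_*)$ if two conditions hold. First, $f(\cdot\,;\theta_*)$ has a zero of order exactly $M$ at $x_0$. Second, the Taylor coefficients of $f$ at $x_0$ of orders $0,\dots,M-1$ have linearly independent differentials in $\theta$ at $\theta_*$.

This property is preserved if $f$ is multiplied by a non-vanishing analytic function of $(x,\theta)$. It is also preserved by a $\theta$-dependent analytic change of the variable $x$ that fixes $x_0$. Indeed, the $M$ coefficients vanish at $\theta_*$, so in both cases their differentials undergo an invertible triangular transformation.

Let $\cX_{m,k}$ be the real vector space of pairs $(K,w)$, where $K(g)=K_0+gK_1$ with $K_0,K_1$ real symmetric $m\times m$ matrices, and $w$ is an $\R^m$-valued polynomial of degree at most $k$. Fix a pair $(K_*,w_*)$ and a simple eigenvalue of $K_*(0)$. It continues to an eigenvalue $e(g)$ of $K(g)$ with a real unit eigenvector $\phi(g)$. Both are analytic in $(g,K)$ near $(0,K_*)$. We set
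\begin{equation}\label{F}
F(g;K,w)=\bra w(g)|\phi(g)\ket .
\end{equation}

\begin{prop}\label{prop:pencil}
Let $m\geq1$, $k\geq0$ and $M_{m,k}=m(m-1)/2+km$. There are a pair $(K_*,w_*)\in\cX_{m,k}$ and a simple eigenvalue of $K_*(0)$ such that $F$ is $M_{m,k}$-regular at $(0,(K_*,w_*))$.
\end{prop}

The proof is given in the Appendix. We need only the case $m=n$, $k=0$, where $w=v$ is a constant vector and $M_{n,0}=\nu$. The other cases serve the induction.

\subsection{The model}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For $(K,v)\in\cX_{n,0}$, consider the polynomial
\begin{equation}\label{krylov}
\cK(g)=\det\big(v,K(g)v,\dots,K(g)^{n-1}v\big)=\pm\prod_j\bra v|\phi_j\ket\prod_{j<k}(e_k-e_j),
\end{equation}
where $e_j$ and $\phi_j$ are the eigenvalues and real orthonormal eigenvectors of $K(g)$. Its degree is at most $\nu$.

We first show that $\cK(g)=cg^\nu$ with $c\neq0$ for the pair of Proposition \ref{prop:pencil}. Let $d$ be the largest dimension, over real $g$, of the cyclic subspace generated by $v$ under $K(g)$. The Gram determinant of $v,\dots,K(g)^{d-1}v$ is a non-zero polynomial of degree at most $d(d-1)$. For small $g\neq0$ these vectors span the cyclic subspace. That subspace contains $\phi(g)$, because $F(g)\neq0$ and $e(g)$ is simple. The components of these vectors along $\phi(g)$ are $e(g)^jF(g)=O(g^\nu)$, so the Gram determinant is $O(g^{2\nu})$. This forces $d=n$ and proves the claim.

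By (\ref{krylov}), it follows that $K_*(0)$ has simple spectrum, and that $\phi(0)$ is its only unit eigenvector orthogonal to $v$, up to a phase. So for small $g$ and nearby pairs, $\cK$ is the product of $F$ and a non-vanishing analytic function. Hence $\cK$ is $\nu$-regular. By the implicit function theorem, every real monic polynomial of degree $\nu$ close to $g^\nu$ is proportional to $\cK$ for some nearby pair.

We apply this to $\epsilon^\nu D(g/\epsilon)$ with $\epsilon>0$ small. We then replace $K_1$ by $\epsilon K_1$ and normalise $v$. For the resulting pair, $\cK$ is a non-zero multiple of $D$. Moreover, $K(g)$ has simple spectrum and $|F|\asymp|D|$ on an open interval that contains $0$ and all real roots of $D$.

Choose a non-zero $Z=Z^*\in\cB(\cH_A\otimes\cH_B)$ with $\tr((\tau_A\otimes\tau_B)Z)=0$, and set
\begin{equation}\label{model}
H_C=K_0,\qquad H=K_1+Z\otimes|v\ket\bra v| .
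\end{equation}
Then $K_g=K(g)$, $W=Z\otimes|v\ket\bra v|$ and $r=2\nu$. Suppose $K(g)$ has simple spectrum, and put $\pi_j=\bra v|\phi_j\ket^2$. By (\ref{graph}), $\cQ_g$ is the restriction of the matrix $2\|Z\|_2^2\,(\pi_j\delta_{jk}-\pi_j\pi_k)_{j,k}$ to vectors of sum zero. Since $\sum_j\pi_j=1$, each principal minor of order $n-1$ of $(\pi_j\delta_{jk}-\pi_j\pi_k)_{j,k}$ equals $\prod_j\pi_j$. So (\ref{Delta}) and (\ref{krylov}) give
\[
\Delta=n\,(2\|Z\|_2^2)^{n-1}\,\cK^2 .
\]
Theorem \ref{thm:main} now yields {\bf Uniq} and the lower bound in (\ref{twosided}).

For the upper bound, take $P(g)=|\phi(g)\ket\bra\phi(g)|$, so that $\|[W,P(g)]\|\lesssim|F(g)|$. Lemma \ref{lem:slow} gives $\Gamma(g)\lesssim g^2D(g)^2$ near $0$ and near each real root of $D$. Away from these points the right side of (\ref{twosided}) is bounded below, while $\Gamma$ is bounded.
\end{proof}

\begin{rem}
For $n=3$, an explicit extremal pair is
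\[
K(g)=\begin{pmatrix}0&g&g\\ g&1&1\\ g&1&0\end{pmatrix},\qquad v=\begin{pmatrix}0\\0\\1\end{pmatrix},\qquad\cK(g)=g^3 .
\]
The model (\ref{model}) then has a unique steady state for every $g\neq0$, and its relaxation time at weak coupling is of order $g^{-8}$.
\end{rem}

\section{Example with a pure reset state}\label{sec:pure}

We finally show that {\bf Faith} cannot be dropped from Theorem \ref{thm:main}(c). Let $n_B=1$ and $\cH_C=\C^2$, with Pauli matrices $\sigma_x,\sigma_z$. Let $\cH_A$ have the orthonormal basis $|0\ket,\dots,|d\ket$, where $d=n_A-1\geq1$. Take $\tau_A=|0\ket\bra0|$, $H_A=H_B=0$, $H_C=\sigma_z$ and
\[
H=\sum_{j=0}^{d-1}\big(|j+1\ket\bra j|+|j\ket\bra j+1|\big)+|d\ket\bra d|\otimes\sigma_x .
\]

\begin{prop}
This model has a unique steady state for every $g\neq0$, and $\kappa(0)\geq n_A$.
\end{prop}

\begin{rem}
For arbitrary reset states, Theorem \ref{thm:state}(b) gives $\kappa(0)\leq N(N-1)/2$. Theorem \ref{thm:opt} with $N=2n$ shows that quadratic growth in $N$ does occur. We do not determine the exact maximum of $\kappa(0)$ for non-faithful reset states.
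\end{rem}

\begin{proof}
Let $g\neq0$ and let $\cW$ be the range of a steady state. It is invariant under all $|0\ket\bra j|$. Since $\sum_JJ^*J$ is scalar, it is also invariant under $H_C+gH$. Let $\cV=\{\psi\in\C^2\,|\ |0\ket\otimes\psi\in\cW\}$. Then $\cW\subset\cH_A\otimes\cV$, so $\cV\neq\{0\}$.

Applying $H_C+gH$ to $|0\ket\otimes\cV$ shows that $\sigma_z\cV\subset\cV$ and $|1\ket\otimes\cV\subset\cW$. By induction, $|j\ket\otimes\cV\subset\cW$ for all $j$. Applying it to $|d\ket\otimes\cV$ then gives $\sigma_x\cV\subset\cV$. Hence $\cV=\C^2$ and $\cW=\cH$, so every steady state is faithful. The line through two distinct steady states would contain a non-faithful one. This proves uniqueness.

Now start from a state in which $A$ is in $|0\ket$. The state $\rho(t)$ is a mixture of states of this form, each evolved under $H_C+gH$ for the time $s$ since the last reset. Here $s$ is the minimum of $t$ and an exponential time of rate $\gamma_A$. By the Dyson expansion, the amplitude to reach $|d\ket$ in time $s$ is at most $(|g|s\|H\|)^d/d!$. Hence $\tr(|d\ket\bra d|\rho(t))\lesssim g^{2d}$, and
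\[
\Big|\frac{d}{dt}\tr(\sigma_z\rho(t))\Big|\lesssim|g|^{2d+1}.
\]
The two initial states with $\sigma_z=\pm1$ therefore stay at distance at least one in trace norm up to a time of order $|g|^{-2d-1}$. By (\ref{mix}), $\Gamma(g)\lesssim|g|^{2d+1}$. So $\kappa(0)\geq d+1$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:pencil} by induction on $m$. Geometrically, we add a line to the plane curve $\det(\lambda-K(g))=0$, smooth the crossing point, and gather all zeros of $F$ at one point of the new curve. This kind of gluing is in the spirit of Viro's patchworking \cite{V}. Related questions on real contact points of such curves are discussed in \cite{KNP}. We use no result from these works.

For $m=1$, take $K_*=0$ and $w_*=g^k$. Then $F=w$ is $k$-regular.

Assume the statement holds for $(m,k+1)$, with the pair $(K_*,w_*)$. Write $M=M_{m,k+1}\geq1$ and $F(g;K_*,w_*)=ag^M+O(g^{M+1})$, where $a\neq0$. We prove the statement for $(m+1,k)$. Note that $M_{m+1,k}=M+k$. It is enough to find an analytic family of pairs in $\cX_{m+1,k}$ along which the function (\ref{F}) is $(M+k)$-regular.

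\medskip\noindent
{\bf The case $k=0$.}
Choose a real number $\ell\notin\sigma(K_*(0))$. For $(K,w)\in\cX_{m,1}$ and small $\epsilon$, set
\[
\widetilde K=\begin{pmatrix}K&\epsilon w\\ \epsilon w^T&\ell\end{pmatrix},\qquad\widetilde w=\begin{pmatrix}0\\1\end{pmatrix}.
\]
Let $\lambda$ and $(\psi,\psi')$ be the simple eigenvalue and unit eigenvector of $\widetilde K(g)$ that equal $e$ and $(\phi,0)$ at $\epsilon=0$. The new function (\ref{F}) is $\psi'=\epsilon\bra w|\psi\ket/(\lambda-\ell)$. Thus $\psi'/\epsilon$ is analytic, and at $\epsilon=0$ it equals the $M$-regular function $F/(e-\ell)$. By the implicit function theorem, for each small $\epsilon\neq0$ it is $M$-regular at $g=0$ and some pair $(K,w)$ near $(K_*,w_*)$.

\medskip\noindent
{\bf The case $k\geq1$.} We proceed in four steps.

\medskip\noindent
{\it Step 1: parameters.}
Let $\ell(g)=e(0)+\ell_1g$. Here $e(0)$ varies with $K$, while the constant $\ell_1$ is fixed so that $e'(0)-\ell_1=1$ for $K=K_*$. Our parameter is $\theta=(K,p,c,s)$, where $p$ and $c$ are $\R^m$-valued polynomials of degrees at most $k-1$ and $1$, and $s(g)=g^k+\sum_{j<k}s_jg^j$ is real. We put
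\begin{equation}\label{wdef}
w=(K-\ell)p+s\,c,\qquad\chi(g)=\bra c(g)|\phi(g)\ket ,
\end{equation}
so that $(K,w)\in\cX_{m,k+1}$.

We use the following division property. {\it If $u$ is an $\R^m$-valued polynomial of degree at most $k+1$ with $u(0)\perp\phi(0)$, then $u=(K_*-\ell)p+g^kc$ for some $p$ and $c$ as above.} Indeed, $(K_*-\ell)^{-1}$ has a simple pole at $g=0$ with residue $|\phi(0)\ket\bra\phi(0)|$. So $(K_*-\ell)^{-1}u$ is analytic at $0$. If $p$ is its Taylor polynomial of degree $k-1$, then $u-(K_*-\ell)p$ is divisible by $g^k$.

Since $F(0;K_*,w_*)=0$, this applies to $u=w_*$. We have $(K_*-\ell)\phi(0)=g(K_{*1}-\ell_1)\phi(0)$, where $K_{*1}$ is the linear coefficient of $K_*$. So for any real $t$, the decomposition is preserved by
\[
p\mapsto p-tg^{k-1}\phi(0),\qquad c\mapsto c+t(K_{*1}-\ell_1)\phi(0).
\]
This changes $\chi(0)$ by $t(e'(0)-\ell_1)=t$. We can therefore choose $\theta_*=(K_*,p_*,c_*,g^k)$ such that
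\begin{equation}\label{sign}
w=w_*,\qquad\chi(0)=\pm1,\qquad(-1)^Ma\,\chi(0)>0 .
\end{equation}

At $\theta_*$, the differential of $w$ with respect to $(p,c,s_0)$ is
\[
(\dot p,\dot c,\dot s_0)\mapsto(K_*-\ell)\dot p+g^k\dot c+\dot s_0c_* .
\]
It is surjective, by the division property and $\chi(0)\neq0$. Hence $\theta\mapsto(K,w,s_1,\dots,s_{k-1})$ is a submersion at $\theta_*$. Let $F_j$ denote the Taylor coefficients of $F$ at $g=0$. By the induction hypothesis,
\begin{equation}\label{indep}
dF_0,\dots,dF_{M-1},ds_1,\dots,ds_{k-1}\ \mbox{ are linearly independent at }\theta_* .
\end{equation}

\medskip\noindent
{\it Step 2: the new pair in local coordinates.}
For $\eta>0$, define an element of $\cX_{m+1,k}$ by
\begin{equation}\label{newpair}
\widetilde K=\begin{pmatrix}K&\sqrt\eta\,c\\ \sqrt\eta\,c^T&\ell\end{pmatrix},\qquad\widetilde w=\begin{pmatrix}\sqrt\eta\,p\\ s\end{pmatrix}.
\end{equation}
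Let $R=(\lambda-K(g))^{-1}$. A real $\lambda\notin\sigma(K(g))$ is an eigenvalue of $\widetilde K(g)$ if and only if
\begin{equation}\label{curve}
\lambda-\ell-\eta\bra c|Rc\ket=0 .
\end{equation}
The $\lambda$-derivative of the left side is $1+\eta\|Rc\|^2>0$. So such an eigenvalue is simple, and $g$ is a local coordinate on the curve (\ref{curve}). An eigenvector is $(\sqrt\eta\,Rc,1)$, and its scalar product with $\widetilde w$ is
\[
\widetilde F=s+\eta\bra p|Rc\ket .
\]

The matrix $(\lambda-e(g))R$ is analytic in $(g,\lambda,\theta)$ near $(0,e(0),\theta_*)$, and it equals $|\phi\ket\bra\phi|$ when $\lambda=e(g)$. Define the analytic functions
\[
T=(\lambda-e)\bra c|Rc\ket,\qquad G=(\lambda-e)\big(\bra w|Rc\ket+\bra p|c\ket\big).
\]
At the base point, $T=\chi(0)^2=1$. By (\ref{wdef}) we have $w=-(\lambda-K)p+(\lambda-\ell)p+sc$, and so
\begin{equation}\label{G2}
G=(\lambda-e)(\lambda-\ell)\bra p|Rc\ket+s\,T .
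\end{equation}
In particular, $G=T\widetilde F$ on the curve (\ref{curve}).

Since $e'(0)\neq\ell_1$, the functions
\[
x=\lambda-\ell(g),\qquad y=(\lambda-e(g))/T
\]
are analytic coordinates in the $(g,\lambda)$ plane, centred at $(0,e(0))$, for every $\theta$ near $\theta_*$. In these coordinates the curve (\ref{curve}) is $xy=\eta$. Write $G=\sum_{i,j\geq0}G_{ij}(\theta)x^iy^j$. By the definition of $G$ and by (\ref{G2}),
\begin{equation}\label{axes}
G=F\chi\ \mbox{ on }\{y=0\},\qquad G=s\,T\ \mbox{ on }\{x=0\}.
\end{equation}
At $\theta_*$ we have $x=g+O(g^2)$ on the first axis, and $y=-g+O(g^2)$ on the second. Hence, at $\theta_*$,
\[
G(x,0)=\alpha x^M+O(x^{M+1}),\qquad G(0,y)=(-1)^ky^k+O(y^{k+1}),\qquad\alpha=a\,\chi(0).
\]
By (\ref{axes}), the $dG_{j0}$ with $0\leq j<M$ span the same space as $dF_0,\dots,dF_{M-1}$. Likewise, the $dG_{0j}$ with $0\leq j<k$ span the same space as $ds_0,\dots,ds_{k-1}$. In view of (\ref{indep}), the $M+k-1$ differentials
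\begin{equation}\label{indep2}
dG_{00},\dots,dG_{M-1,0},\ dG_{01},\dots,dG_{0,k-1}
\end{equation}
are linearly independent at $\theta_*$.

\medskip\noindent
{\it Step 3: merging the zeros.}
On $xy=\eta$ we regroup the power series of $G$ as
\[
G=\sum_{j=0}^{M-1}a_jx^j+x^MA+\sum_{j=1}^{k-1}b_jy^j+y^kB,
\]
where $a_j=\sum_{l\geq0}G_{j+l,l}\,\eta^l$ and $b_j=\sum_{l\geq0}G_{l,j+l}\,\eta^l$. The functions $A(x,\eta,\theta)$ and $B(y,\eta,\theta)$ are analytic, with values $\alpha$ and $(-1)^k$ at $(0,0,\theta_*)$.

Restrict $\theta$ to an affine subspace through $\theta_*$, of dimension $M+k-1$, on which the differentials (\ref{indep2}) remain independent. Then $a_0,\dots,a_{M-1},b_1,\dots,b_{k-1},\eta$ are analytic coordinates for $(\theta,\eta)$, centred at $(\theta_*,0)$. We rescale with a small parameter $\sigma$:
\[
x=\sigma^kz,\qquad\eta=\sigma^{M+k}\hat\eta,\qquad a_j=\sigma^{k(M-j)}\hat a_j,\qquad b_j=\sigma^{M(k-j)}\hat b_j .
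\]
Then $y=\sigma^M\hat\eta/z$, and
\begin{equation}\label{scaled}
\sigma^{-kM}z^kG=Az^{M+k}+\sum_{j=0}^{M-1}\hat a_jz^{k+j}+\sum_{j=1}^{k-1}\hat b_j\hat\eta^jz^{k-j}+B\hat\eta^k .
\end{equation}
The right side is analytic in all variables for $z$ near $1$, bounded $(\hat a,\hat b,\hat\eta)$, and $\sigma$ near $0$.

At $\sigma=0$ it is a polynomial in $z$ with leading coefficient $\alpha$ and constant term $(-1)^k\hat\eta^k$. By (\ref{sign}), there is an $\hat\eta>0$ with $\hat\eta^k=(-1)^M\alpha$. We can then choose $\hat a$ and $\hat b$ so that the polynomial equals $\alpha(z-1)^{M+k}$. Since $\hat\eta\neq0$, its $M+k$ lower coefficients have independent differentials in $(\hat a,\hat b,\hat\eta)$. So it is $(M+k)$-regular at $z=1$.

By the implicit function theorem, for each small $\sigma>0$ the function (\ref{scaled}) is $(M+k)$-regular at $z=1$ and some nearby $(\hat a,\hat b,\hat\eta)$, still with $\hat\eta>0$.

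\medskip\noindent
{\it Step 4: conclusion.}
Fix such a $\sigma$. We have found a parameter $(\theta,\eta)$, with $\eta>0$, at which the restriction of $G$ to the curve (\ref{curve}) is $(M+k)$-regular at the point $x=\sigma^k$. At this point $y\neq0$, so $\lambda\notin\sigma(K(g))$. By Step 2, $\lambda$ is a simple eigenvalue of $\widetilde K(g)$. Also, $G=T\widetilde F$ differs from the function (\ref{F}) of the pair (\ref{newpair}) by a non-vanishing analytic factor.

Let $g_0(\theta,\eta)$ be the value of $g$ at the point $x=\sigma^k$ of the curve. Both $x-\sigma^k$ and $g-g_0$ are analytic local coordinates on the curve, centred at that point. Hence (\ref{F}) is $(M+k)$-regular at $g=0$ along the analytic family
\[
(\theta,\eta)\mapsto\big(\widetilde K(\,\cdot+g_0),\widetilde w(\,\cdot+g_0)\big)\in\cX_{m+1,k}.
\]
This completes the induction and the proof of Proposition \ref{prop:pencil}. \qed

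\end{document}
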